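\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Backward shift invariant subspaces of Bergman spaces with exponent below one}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all backward shift invariant subspaces of the Bergman spaces $A^p$ with $0<p<1$. They consist of pseudocontinuable functions and are parametrized by an inner function, a Beurling--Carleson set and a list of orders of poles. The description holds for all standard weights and for a large class of non-radial ones. As a consequence, we characterize the cyclic vectors and show that every invariant subspace is weakly closed, in contrast with the Hardy spaces $H^p$, $p<1$. This last conclusion fails for every radial weight whose tail decays more slowly than all powers.
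\end{abstract}

\section{Introduction.}

Let $\D$ be the unit disc, $\T$ its boundary, $m$ normalized arc length and $dA$ area measure, and put $\delta(z)=|1-|z||$. Given $p>0$ and a weight $\omega$ on $\D$, the Bergman space $A^p(\omega)$ consists of the analytic functions with
\[
\|f\|^p:=\int_\D |f|^p\omega\,dA<\infty .
\]
For the standard weights $\omega=\delta^\alpha$, $\alpha>-1$, we write $A^p_\alpha$. This paper concerns the backward shift
\[
Lf(z)=\frac{f(z)-f(0)}{z},
\]
whose eigenvectors are the Cauchy kernels $k_\lambda(z)=(1-\conj\lambda z)^{-1}$. We call a subspace $\M$ \emph{invariant} if it is closed and $L\M\subseteq\M$, and \emph{proper} if it is not the whole space. A function is \emph{cyclic} if it lies in no proper invariant subspace.

We refer to \cite{Gar} for the Hardy spaces $H^p$ and the Smirnov class $\N^+$, whose elements we identify with their boundary values. Put $\N^+_0=z\N^+$. Inner functions are taken up to unimodular constants. For an inner function $\vt$, let $K_\vt=H^2\ominus\vt H^2$, and let $\sigma(\vt)\subseteq\T$ consist of the accumulation points of its zeros and the support of its singular measure. A function $f\in\N^+\cap\vt\conj{\N^+_0}$ is \emph{pseudocontinuable}: it has the same boundary values as a meromorphic function of bounded type in the exterior disc. By Privalov's uniqueness theorem, any analytic continuation of $f$ across an arc agrees with this exterior function.

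Douglas, Shapiro and Shields \cite{DSS} showed that pseudocontinuations govern the invariant subspaces of $H^p$ for $1<p<\infty$. Aleksandrov \cite{Al79} settled the non-locally convex range $0<p<1$, where singularities on $\T$ enter the description. An account is given in \cite{CR}. For Bergman spaces with $p\geq1$, pseudocontinuations were obtained by Richter and Sundberg \cite{RS}, Aleman and Ross \cite{AR}, and Aleman, Richter and Ross \cite{ARR}. The last two papers give complete descriptions for a range of exponents $p\geq1$, which includes the unweighted spaces with $1\leq p<2$. There the Hahn--Banach theorem turns the question into one about ideals in algebras of smooth analytic functions, as studied by Korenblum \cite{Kor} and Shirokov \cite{Sh}.

To our knowledge, the Bergman space problem has remained open for $0<p<1$, even without a weight. Neither of the existing methods covers it. Bergman functions need not have boundary values, on which Aleksandrov's argument rests, and the Hahn--Banach theorem is not available. Our purpose is to solve this problem.

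\subsection{Main results.}

We call a positive measurable weight $\omega$ \emph{moderate} if there are $0<a<1$, an integer $N\geq1$ and $C>0$ such that
\begin{equation}\label{mod}
\omega(z)\leq C\,\omega(x)\Big(\frac{\delta(z)}{\delta(x)}\Big)^{a-1}\Big(1+\frac{|z-x|}{\delta(x)}\Big)^{N},\qquad z,x\in\D .
\end{equation}
All standard weights are moderate, and so are non-radial weights such as $|1-z|^\beta\delta^\alpha$ with $\beta\geq0$ and $\alpha>-1$.

Fix a moderate weight $\omega$ and $0<p\leq1$. A triple $(\vt,F,\kappa)$ is \emph{admissible} for $A^p(\omega)$ if it has the following two properties.
\begin{itemize}
\item $\vt$ is inner, $F$ is closed, $\sigma(\vt)\subseteq F\subseteq\T$, and the Beurling--Carleson condition holds:
\begin{equation}\label{BC}
\int_\T\log\dist\big(\z,F\cup\vt^{-1}(0)\big)\,dm(\z)>-\infty .
\end{equation}
The condition is void if the set in it is empty.
\item $\kappa$ is a positive integer valued function on the set $F_0$ of isolated points of $F$ outside $\sigma(\vt)$, and $k_\z^{\kappa(\z)}\in A^p(\omega)$ for $\z\in F_0$.
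\end{itemize}
For $A^p_\alpha$ the last requirement reads $\kappa<(2+\alpha)/p$. We denote by $\E(\vt,F,\kappa)$ the set of $f\in A^p(\omega)$ such that
\begin{enumerate}[(i)]
\item $f\in\N^+\cap\vt\conj{\N^+_0}$,
\item $f$ continues analytically across $\T\setminus F$,
\item $f$ has at most a pole of order $\kappa(\z)$ at each $\z\in F_0$.
\end{enumerate}

\begin{thm}\label{main}
Let $0<p\leq1$ and let $\omega$ be moderate. The map $(\vt,F,\kappa)\mapsto\E(\vt,F,\kappa)$ is a bijection from the admissible triples onto the proper invariant subspaces of $A^p(\omega)$. Moreover, $\E(\vt,F,\kappa)$ is the closed linear span of
\begin{equation}\label{gens}
K_\vt\ \cup\ \{k_\z:\z\in F\}\ \cup\ \{k_\z^j:\z\in F_0,\ 1\leq j\leq\kappa(\z)\}.
\end{equation}
\end{thm}

The parameters are those of Aleksandrov's theorem, but in $H^p$ there is no restriction like \eqref{BC}. For example, the kernels $k_\z$, $\z\in\T$, span a proper invariant subspace of $H^p$, $p<1$, on which no non-zero continuous functional vanishes. Our second result says that nothing of this kind happens in Bergman spaces.

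\begin{thm}\label{weak}
Let $0<p<1$ and let $\omega$ be moderate. Then every invariant subspace of $A^p(\omega)$ is weakly closed.
\end{thm}

For standard weights one can say more. The Banach envelope of $A^p_\alpha$ is $A^1_\beta$ with $\beta=(2+\alpha)/p-2$, see \cite{Sha}. The two spaces have the same admissible triples, so $\M\mapsto\M\cap A^p_\alpha$ is an isomorphism between their lattices of invariant subspaces. We also obtain a description of the cyclic vectors in which neither the exponent nor the weight appears.

\begin{cor}\label{cyc}
Let $0<p\leq1$ and let $\omega$ be moderate. A function $f\in A^p(\omega)$ is non-cyclic if and only if it satisfies \textup{(i)} and \textup{(ii)} for some inner function $\vt$ and some closed set $F\supseteq\sigma(\vt)$ obeying \eqref{BC}.
\end{cor}

It is natural to ask where the Hardy space behavior sets in. For a radial weight, put $\widehat\omega(t)=\int_{1-t}^1\omega(r)\,dr$. If $\omega$ is moderate, then $\widehat\omega(t)=O(t^a)$. Our last result shows that some power decay is needed.

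\begin{thm}\label{slow}
Let $0<p<1$, and let $\omega$ be an integrable radial weight with $\widehat\omega>0$ and $\log\widehat\omega(t)=o(\log t)$ as $t\to0$. Then $A^p(\omega)$ has a proper invariant subspace which is weakly dense.
\end{thm}

Thus, among the integrable weights $\delta^\alpha\log^\gamma(e/\delta)$, the conclusion of Theorem \ref{weak} holds precisely when $\alpha>-1$.

To prove Theorem \ref{main}, we write $A^p(\omega)$ as a union of Banach spaces $A^1(w)$ and use duality in each of them. This is a change of density in the manner of Maurey and Rubio de Francia (see \cite{GR}), carried out with Peetre's maximal function \cite{Pe}. The weights $w$ are non-radial even when $\omega=1$, and the annihilators have a degree of smoothness which varies with position and scale. The main work is a synthesis theorem for such annihilators, Proposition \ref{synth}, which we reduce to a weak type estimate. Two further devices have earlier sources. Comparing a smooth analytic function with its Taylor polynomials and applying Jensen's inequality where it is large is familiar from \cite{Sh}. Identifying the inner function of a subspace through its intersection with $H^2$ is done for Hardy spaces in \cite{LM}.

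The paper is organized as follows. Section 2 contains the change of exponent and estimates for Cauchy transforms and Smirnov functions. In Section 3 we establish the synthesis theorem and then prove the results above.

\section{Preliminary results.}

We write $B(z,t)$ for open discs. The constants $c,C>0$ may depend on the weights and on the functions under discussion, but never on points or scales. When $\z\in\T$ and $0<r\leq1$ are given, we put
\[
\z_r=(1+r)\z,\qquad R(z)=r+|z-\z| .
\]
Note that $\delta(z)\leq R(z)$ for all $z$, and that $R(x)/3\leq|\z_r-x|\leq R(x)$ for $x\in\conj\D$.

\subsection{Moderate weights and a change of exponent.}

Let $\omega$ be moderate and $0<p\leq1$. Taking one of the points in \eqref{mod} to be the origin gives the first of the estimates
\begin{equation}\label{size}
c\,\delta^N\leq\omega\leq C\delta^{a-1},\qquad \int_{B(z,t)\cap\D}\delta^{a-1}\,dA\leq Ct^{1+a},
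\end{equation}
and the second is elementary. Since $\omega$ is comparable to $\omega(z)$ on $B(z,\delta(z)/4)$, subharmonicity gives
\begin{equation}\label{mean}
|f(z)|^p\omega(z)\leq C\delta(z)^{-2}\int_{B(z,\delta(z)/4)}|f|^p\omega\,dA .
\end{equation}
Hence functions in $A^p(\omega)$ have \emph{polynomial growth}, that is, $|f|\leq C\delta^{-b}$ for some $b$, and $A^p(\omega)$ embeds continuously in $A^1_s$ for large $s$. It also follows that $L$ is bounded on $A^p(\omega)$, that $H^2$ embeds continuously in it, and that it contains $k_\z$ for every $\z\in\T$.

\begin{lemma}\label{change}
Let $f\in A^p(\omega)$. The dilations $f(rz)$ converge to $f$ as $r\to1$, so the polynomials are dense in $A^p(\omega)$. Moreover, there is a moderate weight $w$ such that $f\in A^1(w)$ and $A^1(w)$ embeds continuously in $A^p(\omega)$.
\end{lemma}

\begin{proof}
Fix $b>(N+2)/p$ and put
\[
U(z)=1+\sup_{y\in\D}|f(y)|\Big(1+\frac{|z-y|}{\delta(y)}\Big)^{-b}.
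\]
By the sub-mean value property,
\[
U(z)^p\leq 1+C\int_\D|f(y)|^p\Big(1+\frac{|z-y|}{\delta(y)}\Big)^{-bp}\frac{dA(y)}{\delta(y)^2}.
\]
Summing over dyadic annuli about $y$ and using \eqref{mod} and \eqref{size}, we find
\[
\int_\D\Big(1+\frac{|z-y|}{\delta(y)}\Big)^{-bp}\omega(z)\,dA(z)\leq C\omega(y)\delta(y)^2 .
\]
Therefore $\int U^p\omega\,dA<\infty$. As $|f(rz)|\leq2^bU(z)$, the dilations converge by dominated convergence.

Since $\delta(x)\leq\delta(y)+|x-y|$, we have
\[
\delta(y)+|z-y|\leq\big(\delta(y)+|x-y|\big)\Big(1+\frac{|z-x|}{\delta(x)}\Big),
\]
and so $U(x)\leq U(z)(1+|z-x|/\delta(x))^b$. Because $p\leq1$, the weight $w=U^{p-1}\omega$ is moderate. We have $|f|w\leq U^p\omega$, and H\"older's inequality gives
\[
\int|h|^p\omega\,dA\leq\Big(\int|h|w\,dA\Big)^p\Big(\int U^p\omega\,dA\Big)^{1-p}.\qedhere
\]
\end{proof}

\subsection{Cauchy transforms of functionals.}\label{cauchy}

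For a compactly supported measure $\tau$, let $\Ca\tau(z)=\int(z-x)^{-1}d\tau(x)$, so that $\conj\partial\,\Ca\tau=\pi\tau$. If $|\tau|(B(z,t))\leq At^{1+a}$ for all discs, then summation over dyadic annuli gives, for all $r>0$,
\begin{equation}\label{holder}
\int\frac{d|\tau|(x)}{|z-x|}\leq C\Big(Ar^a+\frac{\|\tau\|}{r}\Big),\qquad|\Ca\tau(z)-\Ca\tau(z')|\leq CA|z-z'|^a .
\end{equation}

Let $w$ be moderate, with constants $a$ and $N$. Every functional of norm at most one on $A^1(w)$ is given by a measure $\mu$ on $\D$ with $|\mu|\leq w\,dA$. Given such a $\mu$, put
\[
G=\Ca\mu,\qquad g(z)=\int\frac{d\conj\mu(x)}{1-\conj xz}.
\]
Then $G$ is bounded and H\"older continuous on $\C$, and $zG(z)=\conj{g(1/\conj z)}$ for $|z|\geq1$. So $g$ is analytic in $\D$ and H\"older continuous on $\conj\D$, and
\begin{equation}\label{pair}
\int h\,d\mu=\int_\T h\conj g\,dm\quad(h\in H^2),\qquad\int k_\z\,d\mu=\conj{g(\z)}\quad(\z\in\T).
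\end{equation}
For $f\in A^1(w)$ and $z\in\D$ we define
\begin{equation}\label{xi}
\Xi_f(z):=\sum_{j\geq0}z^j\int L^jf\,d\mu=\int\frac{xf(x)-zf(z)}{x-z}\,d\mu(x)=zf(z)G(z)-\Psi_f(z),
\end{equation}
where $\Psi_f=\Ca(xf\mu)$ is defined on $\C\setminus\T$. The function $\Xi_f$ is analytic in $\D$, and it vanishes identically if $\mu$ annihilates an invariant subspace containing $f$.

To estimate $\Psi_f$, put $d\nu=|f|w\,dA$ and
\[
\Pi(\z,r)=\int\frac{r\,d\nu(x)}{R(x)^2},\qquad M(\z,r)=|\Psi_f(\z_r)|+\Pi(\z,r),\qquad M^*(\z)=\sup_{0<r\leq1}M(\z,r).
\]
Since $R(x)\leq2R(z)$ on $B(z,\delta(z))$, we have
\begin{equation}\label{mass}
\nu\big(B(z,\delta(z))\big)\leq4R(z)^2\,\Pi(\z,r)/r,\qquad z\in\D .
\end{equation}

\begin{lemma}\label{psi}
The following statements hold.
\begin{enumerate}[(a)]
\item $|\Psi_f(z)-\Psi_f(\z_r)|\leq C\dfrac{R(z)^2}{r\delta(z)}\,\Pi(\z,r)$ for $z\notin\T$.
\item If $\xi\in\T$, $|\xi-\z|\leq r$ and $0<t\leq r$, then $tM(\xi,t)\leq CrM(\z,r)$.
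\item $m(M^*>t)=o(1/t)$ as $t\to\infty$.
\item The radial limits of $\Psi_f$ from inside $\D$ exist almost everywhere and belong to $\conj{\N_0^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left side of (a) is at most $\int|z-\z_r|\,|z-x|^{-1}|\z_r-x|^{-1}d\nu(x)$. Where $|z-x|\geq\delta(z)/2$, we have $R(x)\leq3R(z)|z-x|/\delta(z)$, so the integrand is at most $9R(z)^2/(\delta(z)R(x)^2)$. The remaining region occurs only for $z\in\D$. There $|z-\z_r|\leq2|\z_r-x|$, and by \eqref{mean} the density of $\nu$ is at most $C\delta(z)^{-2}\nu(B(z,\delta(z)))$. Now (a) follows from \eqref{mass}. Part (b) follows from (a) and the inequality $R(x)\leq2(r/t)(t+|x-\xi|)$.

In the exterior disc, $\Psi_f$ is the Cauchy transform of the balayage of $xf\mu$ to $\T$, a measure of norm at most $\|\nu\|$. Also, $\sup_r\Pi(\z,r)$ is dominated by the Hardy--Littlewood maximal function of the radial projection of $\nu$. The classical weak type inequalities (see \cite{Gar,CMR}) give $m(M^*>t)\leq C\|\nu\|/t$. Split the measures into a part with compact support in $\D$ and a part of small norm. The first part makes a bounded contribution to $M^*$ and a contribution $O(r)$ to $\Pi$. This proves (c), and shows that $\Pi(\z,r)\to0$ for almost every $\z$. By (a), the inner and outer radial limits of $\Psi_f$ agree almost everywhere. The outer ones belong to $\conj{zH^{1/2}}$ by Smirnov's theorem on Cauchy integrals.
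\end{proof}

We shall turn weak type estimates into identities by means of a theorem of Aleksandrov \cite{Al81}, see also \cite[Chapter 2]{CMR}.

\begin{prop}[Aleksandrov]\label{Aint}
If $u\in\N^+$ and $m(|u|>t)=o(1/t)$ as $t\to\infty$, then $u(0)=\lim_{t\to\infty}\int_{\{|u|\leq t\}}u\,dm$.
\end{prop}

\subsection{Smirnov functions on both sides of the circle.}

Let $u\in\N^+\cap\conj{\N^+}$, extended to the exterior disc by its pseudocontinuation. On both sides of $\T$, the function $\log^+|u|$ is majorized by the Poisson integral of its boundary values. Averaging the Poisson kernel over a disc gives
\begin{equation}\label{avg}
\frac1{\varrho^2}\int_{B(\xi,\varrho)}\log^+|u|\,dA\leq C\int_\T\frac{\varrho\,\log^+|u(x)|}{(\varrho+|x-\xi|)^2}\,dm(x),\qquad\xi\in\T,\ 0<\varrho\leq1 .
\end{equation}
We combine this with a form of the two constants theorem. Let $\eta_{\xi,t}$ be harmonic measure at $\xi\in\T$ for the domain $\{|z|>1-t\}\cup\{\infty\}$.

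\begin{lemma}\label{two}
Let $\xi\in\T$, $0<\varrho\leq1/2$, $\Lambda\geq1$ and $0<t\leq\varrho/(4\Lambda)$. If $u$ is analytic and $\log|u|\leq\Lambda$ on the closure of $B(\xi,\varrho)$, then
\[
\log^+|u(\xi)|\leq2+\int_{\conj{B(\xi,\varrho)}}\log^+|u|\,d\eta_{\xi,t}.
\]
\end{lemma}

\begin{proof}
Let $z_0=(1-t-\varrho/4)\xi$ and $v(z)=\log(4|z-z_0|/\varrho)$. The function $v$ is harmonic and non-negative for $|z|\geq1-t$. It is at least $\log2$ on $\partial B(\xi,\varrho)$, and $v(\xi)\leq1/\Lambda$. Apply the maximum principle to $\log^+|u|-2\Lambda v$ in $B(\xi,\varrho)\cap\{|z|>1-t\}$.
\end{proof}

\begin{lemma}\label{pole}
Suppose that $f\in A^p(\omega)$ satisfies \textup{(i)} and \textup{(ii)}, and let $\z\in F_0$. Then $f$ has at most a pole at $\z$. If its order is $j$, then $k_\z,\dots,k_\z^j\in A^p(\omega)$.
\end{lemma}

\begin{proof}
The function $f$ is analytic in a punctured disc about $\z$. As $\vt$ is analytic and zero-free near $\z$, the estimate \eqref{avg} holds there for $f$, up to an additive constant. Let $\xi\in\T$ be close to $\z$ and $\varrho=|\xi-\z|/4$. By subharmonicity, $\log|f|\leq C/\varrho$ on $\conj{B(\xi,\varrho)}$. Lemma \ref{two} with $t=c\varrho^2$, together with polynomial growth, gives $|f(\xi)|\leq C|\xi-\z|^{-b}$ for some integer $b$. By Poisson majorization on both sides of $\T$, the function $(z-\z)^bf$ is bounded near $\z$. The last assertion holds since $|f|$ is comparable to $|k_\z|^j$ near $\z$.
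\end{proof}

The next lemma is a scale invariant version of this argument. Given a non-empty closed set $E\subset\T$ of measure zero, put $d(z)=\dist(z,E)$ and
\[
J(\z,r)=\int_\T\log^+\frac{R(x)}{d(x)}\;\frac{r\,dm(x)}{R(x)^2}.
\]
If $r'$ is comparable to $r$ and $|\z'-\z|\leq Cr$, then the corresponding functions $R$ are comparable, whence
\begin{equation}\label{stable}
J(\z',r')\leq C\big(1+J(\z,r)\big).
\end{equation}

\begin{lemma}\label{circle}
Let $u\in\N^+\cap\conj{\N^+}$ be analytic in $\C\setminus E$. Let $\z\in\T$ and $r\leq1/16$. Suppose that $J(\z,r)\leq A$ and
\[
|u(z)|\leq\Big(\frac{R(z)^2}{r\delta(z)}\Big)^b,\qquad z\in\D .
\]
Then there is $t\in[r,2r]$ such that $\partial B(\z,t)$ avoids $E$ and $|u|\leq C$ on $\partial B(\z,t)$, where $C$ depends only on $A$ and $b$.
\end{lemma}

\begin{proof}
Put $T=\int_\T\log^+|u|\,rR^{-2}dm$, which is finite. Fix $\xi\in\T\setminus E$ and let $\varrho=\min(d(\xi),R(\xi))/10$. Then $R(x)\leq(R(\xi)/\varrho)(\varrho+|x-\xi|)$. By \eqref{avg} and subharmonicity,
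\[
\log|u|\leq\Lambda:=1+CT\frac{R(\xi)^2}{r\varrho}\quad\text{on }\conj{B(\xi,\varrho)} .
\]
Lemma \ref{two} with $t=\varrho/(4\Lambda)$ and the growth assumption yield
\[
\log^+|u(\xi)|\leq C\Big(1+\log(1+T)+\log\frac{R(\xi)}r+\log^+\frac{R(\xi)}{d(\xi)}\Big).
\]
Integrating against $rR^{-2}dm$, we get $T\leq C(1+A+\log(1+T))$. Hence $T\leq C$.

By Chebyshev's inequality, the set $\{x\in\T\cap B(\z,3r):d(x)<\varepsilon r\}$ has measure at most $CAr/\log(1/\varepsilon)$. For small $\varepsilon=\varepsilon(A)$, we can therefore choose $t\in[r,2r]$ so that both points of $\T\cap\partial B(\z,t)$ lie outside this set. Then $d\geq c\varepsilon r$ on all of $\partial B(\z,t)$. The conclusion follows from subharmonicity and \eqref{avg} for the disc $B(\z,3r)$.
\end{proof}

\section{Proofs of main results.}

We begin with a single functional. Until the proof of Theorem \ref{main}, we fix $w$, $\mu$, $G$ and $g$ as in Section \ref{cauchy}, and assume that $g\not\equiv0$. The first lemma gives necessary conditions for $\mu$ to annihilate the orbit of a function.

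\begin{lemma}\label{nec}
Let $f\in A^1(w)$ and $\z\in\T$.
\begin{enumerate}[(a)]
\item If $f$ continues analytically across $\z$, then so does $\Xi_f$.
\item If $\Xi_f\equiv0$, then $f\in\N^+$ and $f\conj g\in\conj{\N_0^+}$.
\item If $\Xi_f\equiv0$ and $g(\z)\neq0$, then $f$ continues analytically across $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z$ in a small disc about $\z$, the difference quotient in \eqref{xi} is analytic in $z$ and bounded by $C(1+|f(x)|)$.

(b) We have $zfG=\Psi_f$ in $\D$. Let $z=(1-r)\xi$ with $\xi\in\T$ and $r\leq1/2$. Then $|G(z)-G(\xi)|\leq C_1r^a$, and $|\Psi_f(z)|\leq CM^*(\xi)$ by Lemma \ref{psi}(a). If $2C_1r^a\leq|g(\xi)|$, then $|f(z)|\leq CM^*(\xi)/|g(\xi)|$. Otherwise, polynomial growth gives $|f(z)|\leq Cr^{-b}\leq C|g(\xi)|^{-b/a}$. So the radial maximal function of $\log^+|f|$ is integrable, and $f\in\N^+$. Radial limits give $f\conj g=\Psi_f$ on $\T$, and Lemma \ref{psi}(d) applies.

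(c) Let $D$ be a small disc about $\z$ on which $G\neq0$, and let $\phi\in C_c^\infty(D)$. Mollifying $G$, we see that $\conj\partial(\phi/G)=\pi\tau$, where
\[
d\tau=\frac{\conj\partial\phi}{\pi G}\,dA-\frac{\phi}{G^2}\,d\mu .
\]
Thus $\phi/G=\Ca\tau$. Fubini's theorem, justified by \eqref{holder}, gives $\int\Psi_f\,d\tau=-\int xf\phi\,G^{-1}d\mu$. On the other hand, $\Psi_f=xfG$ in $\D$, so
\[
\int\Psi_f\,d\tau=\frac1\pi\int\frac{\Psi_f}{G}\,\conj\partial\phi\,dA-\int\frac{xf\phi}{G}\,d\mu .
\]
By Weyl's lemma, $\Psi_f/G$ agrees almost everywhere with an analytic function in $D$. This function equals $zf$ in $D\cap\D$.
\end{proof}

We now prepare for a converse. Let $E\subset\T$ consist of the accumulation points of the zeros of $g$ in $\conj\D$, together with the support of the singular measure of $g$. This is a closed set of measure zero on which $g$ and $G$ vanish. When it is non-empty, $d$ and $J$ will refer to it.

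Let $n=N+1$, and write the Taylor polynomial of degree $n$ of $G$ at $\z_r$ as
\[
P_{\z,r}(z)=\sum_{j=0}^nc_j(\z,r)\Big(\frac{z-\z}r\Big)^j .
\]
We shall compare the two quantities
\[
S(\z,r)=\max_j|c_j(\z,r)|,\qquad W(\z,r)=r\,w((1-r)\z).
\]
By \eqref{size}, we have $cr^{N+1}\leq W(\z,r)\leq Cr^a$.

\begin{lemma}\label{taylor}
For all $z\in\C$,
\begin{equation}\label{rem}
|G(z)-P_{\z,r}(z)|\leq CW(\z,r)\big(R(z)/r\big)^{n+1}.
\end{equation}
If $E\neq\emptyset$ and $S(\z,r)\geq W(\z,r)$, then $J(\z,r)\leq C$.
\end{lemma}

\begin{proof}
Expanding the Cauchy kernel about $\z_r$ gives
\[
G(z)-P_{\z,r}(z)=\Big(\frac{\z_r-z}r\Big)^{n+1}\Ca\tau(z),\qquad d\tau(x)=\Big(\frac r{\z_r-x}\Big)^{n+1}d\mu(x).
\]
By \eqref{mod}, we have $|\tau|\leq CWr^{-a}\delta^{a-1}(r/R)^2dA$. Hence $\|\tau\|\leq CWr$ and $|\tau|(B(z,t))\leq CWr^{-a}t^{1+a}$. From \eqref{holder} we obtain
\[
|\Ca\tau|\leq CW,\qquad|\Ca\tau(z)-\Ca\tau(z')|\leq CW\big(|z-z'|/r\big)^a .
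\]
This proves \eqref{rem}.

Suppose that $S\geq W$, and let $x\in\T$. If $d(x)\leq R(x)$, we compare $G(x)$ with the value $0$ of $G$ at the nearest point of $E$, using the formula and estimates above. Otherwise we use \eqref{rem}. In both cases,
\[
|G(x)|\leq CS\Big(\frac{R(x)}r\Big)^{n+2}\min\Big(1,\frac{d(x)}{R(x)}\Big)^a .
\]
By Cauchy's estimates, there is a point $z_1$ with $|z_1-\z_r|=r/2$ and $|G(z_1)|\geq cS$. Harmonic measure at $z_1$ for the exterior disc is comparable to $rR^{-2}dm$. Jensen's inequality therefore gives $\log S\leq\log S+C-cJ(\z,r)$.
\end{proof}

By a \emph{scale} we mean a number $2^{-j}\leq1/16$. Given a constant $K\geq1$, we call a scale $r$ \emph{flat at} $\z$ if $S(\z,r)\leq KW(\z,r)$. Put $\A(\z,t)=\{z:t/2<|z-\z|\leq t\}$. The next lemma shows that, along a string of non-flat scales, $G$ almost always looks like a single monomial.

\begin{lemma}\label{cone}
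For every sufficiently large $K$ there is an integer $\ell$ with the following property. Consider a finite or infinite string of consecutive scales, none of which is flat at $\z$. Then
\[
|G|\geq cW(\z,t)\quad\text{on }\A(\z,t)
\]
for all but at most $\ell$ scales $t$ of the string.
\end{lemma}

\begin{proof}
We suppress $\z$. By \eqref{rem}, we have $|P_t-P_{t/2}|\leq CW(t)$ on $B(\z,t)$. For $t$ in the string, it follows that
\begin{equation}\label{rec}
|c_j(t/2)-2^{-j}c_j(t)|\leq CS(t)/K .
\end{equation}
Let $i(t)$ be the least index $i$ with $|c_i(t)|=S(t)$. If $K$ is large, then \eqref{rec} gives $|c_j(t/2)|<|c_{i(t)}(t/2)|$ for $j>i(t)$. Thus $i(t/2)\leq i(t)$, and the index changes at most $n$ times along the string.

Choose $q$ with $n2^{-q}\leq2^{-n-1}$. For all but at most $\ell=2(q+1)(n+1)$ scales $t$ of the string, the scales from $2^qt$ down to $2^{-q}t$ belong to the string and have the same index $i$. On this range, the ratios $\beta_j=|c_j|/S$ are at most $1$, and by \eqref{rec} they satisfy
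\[
\beta_j(t'/2)=2^{i-j}\beta_j(t')+O(1/K).
\]
For $j>i$ we iterate this from $2^qt$ to $t$, and for $j<i$ from $t$ to $2^{-q}t$. In both cases we obtain $\beta_j(t)\leq2^{-q}+O(1/K)$. By \eqref{rem}, on $\A(\z,t)$ we then have
\[
|G|\geq S(t)\big(2^{-n}-n2^{-q}-O(1/K)\big)\geq2^{-n-2}W(t),
\]
provided that $K$ is large.
\end{proof}

We fix $K$ as in the lemma, and so large that the scale $1/16$ is flat at every point. This is possible since $G$ is bounded. With these lemmas at hand, we can prove the synthesis theorem.

\begin{prop}\label{synth}
Let $f\in A^1(w)\cap\N^+$ and $f\conj g\in\conj{\N_0^+}$. If $\Xi_f$ continues analytically across $\T\setminus E$, then $\int f\,d\mu=0$.
\end{prop}

\begin{proof}
Write $\Xi=\Xi_f$. By \eqref{xi} and Lemma \ref{psi}, we have $|\Xi(r\z)|\leq C|f(r\z)|+CM^*(\z)$ for $1/2\leq r<1$. Hence $\Xi\in\N^+$, with boundary values $f\conj g-\Psi_f\in\conj{\N_0^+}$. So $\Xi$ is analytic in $\C\setminus E$ and vanishes at infinity. If $E$ is empty, we are done. Otherwise, we shall prove that
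\begin{equation}\label{goal}
|\Xi(\z)|\leq CM^*(\z)\qquad\text{whenever }\z\in\T\text{ and }g(\z)\neq0 .
\end{equation}
Given this, Lemma \ref{psi}(c) allows us to apply Proposition \ref{Aint} both to $\Xi\in\N^+$ and to $\conj\Xi\in\N_0^+$. This yields $\int f\,d\mu=\Xi(0)=0$.

\smallskip
\emph{Step 1: flat scales provide good circles.} Suppose that $r$ is flat at $\xi\in\T$ and $J(\xi,r)\leq C$. In this step $R$ refers to $(\xi,r)$, and we put $Q(z)=R(z)^2/(r\delta(z))\geq1$. For $z\in\D$, the estimates \eqref{rem}, \eqref{mod}, \eqref{mean} and \eqref{mass} give
\[
|G(z)|\leq CW(\xi,r)Q^{n+1},\quad W(\xi,r)\leq Cr\,w(z)Q^{N+1},\quad r\,w(z)|f(z)|\leq C\,\Pi(\xi,r)Q^2 .
\]
Together with Lemma \ref{psi}(a), these show that $|\Xi|\leq CM(\xi,r)Q^b$ in $\D$ for a fixed $b$. By Lemma \ref{circle}, there is a disc centered at $\xi$, with radius in $[r,2r]$, whose boundary avoids $E$ and on whose boundary $|\Xi|\leq CM(\xi,r)$.

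\smallskip
\emph{Step 2: every $\xi\in E$ has arbitrarily small flat scales.} Otherwise Lemma \ref{cone} gives $|g(z)|\geq c|z-\xi|^{N+1}$ for $z\in\conj\D$ near $\xi$. Then zeros of $g$ do not accumulate at $\xi$, and near $\xi$ the singular measure of $g$ is concentrated at $\xi$. An atom at $\xi$ would force exponential radial decay of $g$. So $\xi\notin E$, a contradiction.

\smallskip
\emph{Step 3: the choice of discs.} Fix $\z\in\T$ with $g(\z)\neq0$. Since $W(\z,r)\to0$, \eqref{rem} shows that small scales are not flat at $\z$. Let $r_0$ be the smallest flat one. By Lemma \ref{taylor} and \eqref{stable},
\begin{equation}\label{Jz}
J(\z,r)\leq C,\qquad0<r\leq2r_0 .
\end{equation}
Step 1 gives a disc $D_0$ centered at $\z$, of radius at most $2r_0$, with $|\Xi|\leq CM^*(\z)$ on $\partial D_0$.

For $\xi\in E\cap D_0$, let $r(\xi)$ be the largest scale which is flat at $\xi$ and does not exceed $|\xi-\z|/8$. It exists by Step 2. Either $2r(\xi)$ is a non-flat scale at $\xi$, or $r(\xi)$ is comparable to $|\xi-\z|$. Using \eqref{stable}, with Lemma \ref{taylor} in the first case and \eqref{Jz} in the second, we get $J(\xi,r(\xi))\leq C$. By Step 1 and Lemma \ref{psi}(b), there is a disc $D(\xi)$ centered at $\xi$, with radius in $[r(\xi),2r(\xi)]$, such that
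\begin{equation}\label{hole}
|\Xi|\leq C\,\frac{|\xi-\z|}{r(\xi)}\,M^*(\z)\quad\text{on }\partial D(\xi).
\end{equation}

\emph{Step 4: a bounded number of the discs $D(\xi)$ cover $E\cap D_0$.} Choose points $\xi_1,\xi_2,\dots$ successively, taking $\xi_j$ to maximize $r(\xi)$ over the part of $E\cap D_0$ not covered by $D(\xi_1),\dots,D(\xi_{j-1})$. Then $|\xi_i-\xi_j|\geq r(\xi_i)$ for all $i\neq j$.

All scales below $r_0$ are non-flat at $\z$. By Lemma \ref{cone}, the points $\xi_j$ therefore lie in at most $\ell+2$ dyadic annuli $\A(\z,t)$. Let $\Sigma$ be a finite set of these points lying in one such annulus, and let $\xi\in\Sigma$. The distances from $\xi$ to the other points of $\Sigma$ lie between $r(\xi)$ and $4|\xi-\z|$. The scales in the interval $(r(\xi),|\xi-\z|/8]$ are non-flat at $\xi$. By Lemma \ref{cone} again, $\Sigma$ meets at most $\ell+7$ dyadic annuli about $\xi$.

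Now, a finite set which meets at most $q$ dyadic annuli about each of its own points has at most $C^q$ elements. Indeed, if its diameter is $\Delta>0$, split it into at most $C$ pieces of diameter less than $\Delta/4$. Each point is at distance at least $\Delta/2$ from some other point, so each piece has the same property with $q-1$ in place of $q$, and induction applies. Consequently, the selection stops after a number of steps which is bounded independently of $\z$.

\smallskip
\emph{Step 5: conclusion.} The open set $D_0\setminus\bigcup_j\conj{D(\xi_j)}$ contains $\z$, and its closure avoids $E$. The circle $\partial D(\xi_j)$ has length at most $4\pi r(\xi_j)$ and lies at distance at least $|\xi_j-\z|/2$ from $\z$. By \eqref{hole}, it contributes at most $CM^*(\z)$ to Cauchy's formula for $\Xi(\z)$, and so does $\partial D_0$. In view of Step 4, this proves \eqref{goal}.
\end{proof}

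We are ready for the classification. We shall use the identity
\begin{equation}\label{jordan}
Lk_\z^j=\conj\z\,(k_\z+\dots+k_\z^j).
\end{equation}
It shows that $L$ acts on the span of $k_\z,\dots,k_\z^j$ as a Jordan block with eigenvalue $\conj\z$. Every element of this span with a pole of order exactly $j$ is a cyclic vector for the block.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=A^p(\omega)$, and let $\M$ be a proper invariant subspace of $X$.

\smallskip
\emph{The triple of $\M$.} Since $H^2$ is dense in $X$, Beurling's theorem gives $\M\cap H^2=K_\vt$ for an inner function $\vt$. Put
\[
F=\{\z\in\T:k_\z\in\M\},\qquad\kappa(\z)=\max\{j:k_\z^j\in\M\}\quad(\z\in F_0).
\]
Let $w$ be any moderate weight such that $A^1(w)$ embeds continuously in $X$. Then $\M_w=\M\cap A^1(w)$ is a proper invariant subspace of the Banach space $A^1(w)$. Consider all measures $\mu$ with $|\mu|\leq w\,dA$ which annihilate $\M_w$ but not $A^1(w)$, and let $\mathcal G$ be the set of the corresponding functions $g$. These functions are non-zero, since the polynomials are dense.

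By the Hahn--Banach theorem and \eqref{pair}, the set $\mathcal G$ spans $\vt H^2$, and $F$ is its common zero set on $\T$. So $\vt$ is the greatest common inner divisor of $\mathcal G$, and $F$ is closed and contains $\sigma(\vt)$. Each $g\in\mathcal G$ is H\"older continuous and vanishes on $F\cup\vt^{-1}(0)$, which gives \eqref{BC}. The triple $(\vt,F,\kappa)$ is thus admissible.

\smallskip
\emph{The inclusion $\M\subseteq\E(\vt,F,\kappa)$.} Let $f\in\M$ be non-zero, and choose $w$ for $f$ by Lemma \ref{change}. Then $\Xi_f\equiv0$ for each of the measures $\mu$. By Lemma \ref{nec}(b), we have $f\in\N^+$ and $\conj fg\in\N_0^+$ for all $g\in\mathcal G$. Hence $\conj{zf}$ is the boundary function of a meromorphic function of bounded type, whose inner denominator in lowest terms divides every $g\in\mathcal G$. This denominator divides $\vt$, which proves (i). Lemma \ref{nec}(c) gives (ii).

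Let $\z\in F_0$. By Lemma \ref{pole}, $f$ has at most a pole at $\z$, and its principal part $f_0$ belongs to $A^1(w)$. By Lemma \ref{nec}(a), the function $\Xi_{f_0}=-\Xi_{f-f_0}$ is analytic at $\z$. By \eqref{jordan}, it is a rational function which vanishes at infinity and has no pole other than $\z$. So $\Xi_{f_0}\equiv0$ for each $\mu$, and $f_0\in\M$ by the Hahn--Banach theorem. The order of the pole is therefore at most $\kappa(\z)$, which is (iii).

\smallskip
\emph{The inclusion $\E(\vt,F,\kappa)\subseteq\M$.} Let $f\in\E(\vt,F,\kappa)$, choose $w$ for $f$ by Lemma \ref{change}, and take one of the measures $\mu$. Since $\vt$ divides $g$ and $g$ vanishes on $F$, we have $f\conj g\in\conj{\N_0^+}$ and $F\setminus F_0\subseteq E$. By Lemma \ref{nec}(a), $\Xi_f$ is analytic across $\T\setminus F$. If $\z\in F_0$, then the principal part $f_0$ of $f$ at $\z$ belongs to $\M_w$, by (iii) and \eqref{jordan}. So $\Xi_f=\Xi_{f-f_0}$ is analytic at $\z$ as well. Proposition \ref{synth} gives $\int f\,d\mu=0$. As $\mu$ was arbitrary, $f\in\M$.

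We have shown that $\M=\E(\vt,F,\kappa)$. The closed span of \eqref{gens} is an invariant subspace of $\M$ with the same triple, so it equals $\M$.

\smallskip
\emph{Every admissible triple occurs.} Let $(\vt,F,\kappa)$ be admissible for $X$. Fix an integer $s\geq0$ such that $X$ embeds continuously in $A^1_s$, and let $\mathcal Y$ be the closed span of \eqref{gens} in $A^1_s$. It is invariant. Note that $k_\z^j\in A^1_s$ exactly when $j\leq s+1$, so $\kappa\leq s+1$.

We use the classical construction of smooth functions with prescribed zeros \cite{Car,TW}. Let $\rho$ be a regularized distance to $F\cup\vt^{-1}(0)$, taken to be $1$ if this set is empty. Thus $\rho$ is comparable to the distance, and its derivatives of order $j$ are $O(\rho^{1-j})$. By \eqref{BC}, there is an outer function $\Phi$ with $|\Phi|=\rho$ on $\T$. On $\T\setminus F$, the derivatives of order $j\geq1$ of $\log\Phi$ and $\log\vt$ are $O(\rho^{-j-1})$, as one sees by differentiating their canonical representations. So $g=\vt\Phi^b$ satisfies $|g^{(j)}|\leq C\rho^{b-2j}$ there. For large $b$, the function $g$ belongs to $C^{s+1}(\conj\D)$, vanishes on $F$ together with its first $s+1$ derivatives, and has no other zeros on $\T$.

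The functional
\[
\langle f,g\rangle=\frac1{\pi s!}\int_\D f\,\conj{(z^{s+1}g)^{(s+1)}}\,(1-|z|^2)^s\,dA
\]
is bounded on $A^1_s$ and agrees with the $H^2$ inner product on $H^2$. By dilation,
\[
\langle k_\z^j,g\rangle=\conj{(z^{j-1}g)^{(j-1)}(\z)}\big/(j-1)!,\qquad\z\in\T,\ 1\leq j\leq s+1 .
\]
This functional annihilates $\mathcal Y$. It follows that $\mathcal Y$ is proper, that the inner function of $\mathcal Y$ divides $\vt$, and that $k_\z\notin\mathcal Y$ for $\z\in\T\setminus F$. Given $\z\in F_0$, perform the same construction for $F\setminus\{\z\}$ and multiply the result by $(z-\z)^{\kappa(\z)}$. The resulting functional annihilates $\mathcal Y$ and shows that $k_\z^{\kappa(\z)+1}\notin\mathcal Y$.

Since $\mathcal Y$ contains \eqref{gens}, its triple is $(\vt,F,\kappa)$. The first part of the proof, applied to $A^1_s$, shows that $\mathcal Y$ consists of the functions in $A^1_s$ satisfying (i)--(iii). Therefore
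\begin{equation}\label{trace}
\E(\vt,F,\kappa)=\mathcal Y\cap X .
\end{equation}
This is a proper invariant subspace of $X$. It contains \eqref{gens}, so its triple is $(\vt,F,\kappa)$. Hence the map in the theorem is well defined and bijective.
\end{proof}

The next two results now follow at once.

\begin{proof}[Proof of Theorem \ref{weak}]
In \eqref{trace}, $\mathcal Y$ is an intersection of kernels of bounded functionals on the Banach space $A^1_s$. These functionals are continuous on $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cyc}]
Necessity is contained in Theorem \ref{main}. Conversely, suppose that $f$ satisfies (i) and (ii). By Lemma \ref{pole}, we may let $\kappa(\z)$ be the larger of $1$ and the order of the pole of $f$ at $\z\in F_0$. The triple $(\vt,F,\kappa)$ is then admissible, and $f$ lies in the proper invariant subspace $\E(\vt,F,\kappa)$.
\end{proof}

It remains to treat slowly decaying weights. Here we need only \eqref{avg} and Lemma \ref{two}.

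\begin{proof}[Proof of Theorem \ref{slow}]
Since $\omega$ is radial, $L$ is bounded on $A^p(\omega)$, the polynomials are dense, and $H^p$ embeds continuously. By assumption, there is a non-decreasing concave function $\psi$ on $[0,\infty)$ with $\psi(x)=o(x)$ and
\[
\psi(x)\geq\log^+\big(1/\widehat\omega(e^{-x})\big)+2\log(2+x).
\]
It is subadditive. Choose $x_j\geq2^j$ with $\psi(x_j)\leq2^{-j}x_j$ for $j\geq1$. Take consecutive arcs $I_j\subset\T$ of lengths $1/x_j$, and divide $I_j$ into equal arcs of length comparable to $e^{-x_j}$. Let $F$ be the closure of the set of all their endpoints, and put $d=\dist(\cdot,F)$. Then $F$ is countable, and
\begin{equation}\label{F}
\int_\T\log(2/d)\,dm=\infty,\qquad\int_\T\psi\big(\log(2/d)\big)\,dm<\infty .
\end{equation}
Let $\M$ be the closed span of $\{k_\z:\z\in F\}$, which is invariant.

If $\varepsilon>0$ is small and $(1+\varepsilon)p<1$, the inequality
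\[
|k_\lambda-k_{\lambda'}|\leq|\lambda-\lambda'|^\varepsilon\big(|k_\lambda|+|k_{\lambda'}|\big)^{1+\varepsilon}
\]
shows that $\lambda\mapsto k_\lambda$ is H\"older continuous from $\conj\D$ to $H^p$. A continuous functional annihilating $\M$, evaluated on $k_\lambda$, thus gives the conjugate of a H\"older continuous analytic function vanishing on $F$. By the first relation in \eqref{F}, this function is zero, and so is the functional. Hence $\M$ is weakly dense.

To see that $\M$ is proper, let $f$ be a finite linear combination of the kernels $k_\z$, $\z\in F$, with $\|f\|\leq1$. Put $T=\int_\T\log^+|f|\,dm$. We claim that $T\leq C$ independently of $f$. For $j\geq1$, let $V_j(\xi)=\int|f|^p\,d\eta_{\xi,e^{-j}}$. Since integral means increase with the radius,
\[
\int_\T V_j\,dm=\int_\T\big|f\big((1-e^{-j})\z\big)\big|^p\,dm(\z)\leq C/\widehat\omega(e^{-j}).
\]
So $V=\sum_je^{-\psi(j)}V_j$ satisfies $\int_\T V\,dm\leq C$.

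Let $\xi\in\T\setminus F$ and $\varrho=d(\xi)/10$. By \eqref{avg}, we have $\log|f|\leq C(1+T)/\varrho$ on $\conj{B(\xi,\varrho)}$. Lemma \ref{two} therefore applies with $t=e^{-j}$, for some integer $j\leq C+2\log(2/d(\xi))+\log(1+T)$. With Jensen's inequality, it gives
\[
p\log^+|f(\xi)|\leq2+\log\big(1+V_j(\xi)\big)\leq2+\psi(j)+\log\big(1+V(\xi)\big).
\]
Integrating, and using subadditivity and \eqref{F}, we obtain $T\leq C+C\log(1+T)$. This proves the claim.

By Poisson majorization and \eqref{avg}, any norm bounded set of such combinations is a normal family on the connected set $(\C\cup\{\infty\})\setminus F$. Its members vanish at infinity. Every function in $\M$ therefore continues analytically to this set and vanishes at infinity. In particular, $1\notin\M$.
\end{proof}

\end{document}
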